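# Tight Auction Protocols from a Fair Coin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein and Zhao proved that every incentive compatible mechanism for selling $n$ items to one buyer can be run as an incentive compatible protocol with bounded expected communication, even if its menu is infinite. Their bounds are $O(n\log n)$ bits for additive and unit-demand buyers and $O(2^n n)$ bits in general.

We give a simpler proof, using a protocol that stops on a fair coin toss. It improves the bounds to $O(n)$, $O(n)$ and $O(2^n)$, each of which is tight.

We also give a short, separate proof of their lower bounds for approximately optimal revenue. For gross substitutes it improves the bound from $2^{\Omega(n^{1/3})}$ to $2^{\Omega(n)}$.

## 1 Introduction

Algorithmic Mechanism Design asks how simple a mechanism can be when its participants are selfish. The question is already hard for one seller and one buyer. A revenue-optimal auction for two items may need an uncountable menu [DDT17], and deterministic communication is essentially the logarithm of the menu size [BGN17].

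Rubinstein and Zhao [RZ21] showed that randomness removes this obstacle. A short interaction can reproduce any mechanism exactly, without giving the buyer a reason to lie. In this paper we simplify their argument and sharpen its conclusion.

### Modeling assumptions in brief

We use the model of [RZ21], recalled in Section 2. The buyer is risk-neutral and sees every coin as it is tossed. The seller is not strategic. Payments are non-negative, and values are at most a number $U$ on which no bound depends. Both the buyer's bits and the random moves count as communication.

### Our protocols

**Main positive result.** The following is the main theorem of [RZ21] with its logarithmic overhead removed.

**Theorem** (see Theorems 3.1 and 4.1). *Fix any prior over additive, unit-demand, or general valuations bounded by $U$. Every incentive compatible (IC) and individually rational (IR) mechanism has an IC auction protocol with the same expected allocation and payment for every type. Its expected communication is $O(n)$, $O(n)$, or $O(2^n)$, respectively.*

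Items may be correlated, and general valuations may be non-monotone or negative. The whole proof is in Sections 3 and 4, and it uses no outside result.

### Communication lower bounds

Sections 5–7 are independent of that proof. They recover all four lower bounds of [RZ21] and show that the theorem above is tight.

**Theorem** (see Corollary 5.5 and Theorems 6.2 and 7.1). *For suitable priors, an IC auction protocol that earns any fixed positive fraction of the optimal revenue needs expected communication*

- *$\Omega(n)$ for unit-demand valuations;*
- *$2^{\Omega(n)}$ for gross substitutes, and hence for XOS valuations;*
- *$\Omega(2^n)$ for general valuations.*

*For XOS valuations over independent items, any fixed fraction above $4/5$ needs $2^{\Omega(n)}$.*

As in [RZ21], these bounds hold for almost-IC protocols and for communication averaged over the prior. We do not revisit that paper's protocols for special priors.

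### Technical highlights: stopping on a fair coin

In [RZ21] the buyer streams the binary digits of several probabilities. The protocol stops once all of them have been separated from a hidden random threshold. One must track the conditional law of the threshold and bound the wait for the slowest coordinate. That wait costs the logarithm.

We treat each message as an outcome in its own right. After the message, a fair coin decides whether to carry it out or to ask for another. The $r$-th message is carried out with probability $2^{-r}$, which is exactly the weight of the $r$-th binary digit. No threshold or tail estimate is needed, and the expected number of rounds is two whatever the buyer does.

### Technical highlights: counting utility functions

The lower bounds of [RZ21] truncate, round and count protocol trees. This requires bounding the payments and following the buyer's incentives through each change. We count the buyer's *optimal utility functions* instead. They obey a recursion with one bounded parameter per node, and a finite difference recovers the payment from them.

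### Related work

Our protocol keeps three ideas of [RZ21]: payments in $\{0,U\}$, the restriction to prefixes of menu lines, and the view of a strategy as a single stream.

The closest later proof is the classical warm-up protocol of Rubinstein and Zhou [RZh25]. It also draws the outcome from the last message, in the manner of Knuth–Yao sampling [KY76]. Its stopping probabilities depend on the mass revealed so far, and a tail estimate gives $O(B\log B)$ bits for $B$ bundles. We use a constant stopping probability and obtain $O(B)$.

Simulating a biased coin by reading a geometrically distributed digit is folklore (see [Lel14]). Dyadic mixtures have also been used for remote sampling without incentives [LE16].

In the lower bounds, the shape of the hard instances, the truncation rule and the plan of counting come from [RZ21]. We combine them with the standard link between payments and indirect utility [Roc85], and with uniform convergence and Nisan's discounting trick (see [BBHM08]). Section 6 uses the truncated matroid construction of Balcan and Harvey [BH18], which we tune to a constant gap and verify directly through a rank formula.

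## 2 Model and definitions

A *valuation*, or type, is a function $v:2^{[n]}\to\mathbb R$ with $v(\emptyset)=0$. A *line* is a lottery over bundles together with an expected payment $p\ge0$. The buyer's utility is his expected value minus his expected payment.

A *mechanism* assigns a line to each type. It is IC if each type weakly prefers its own line to all the others, and IR if that line has non-negative utility. The *menu* consists of these lines and the *null line*, which gives nothing and costs nothing. If all values are at most $U>0$, then IR gives $p\le U$ on the whole menu.

**Definition 2.1** (auction protocols [RZ21]). An *auction protocol* is a binary tree, possibly infinite, with a suggested strategy for each type. At an internal node, either the Buyer picks a child or Chance picks one with specified probabilities. A leaf carries a bundle and a non-negative payment. The protocol is

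- *finite* if every strategy reaches a leaf with probability one;
- *IR* if some strategy yields the null line;
- *IC* if it is finite and IR and each suggested strategy is optimal for its type.

Its *expected communication* is the supremum, over strategies, of the expected depth of the leaf reached.

It suffices to consider deterministic strategies. A choice among at most $2^k$ options, by the Buyer or by Chance, is a subtree of depth at most $k$.

### 2.1 Valuation classes

Given non-negative item values, a valuation is *additive* if it sums them over the bundle and *unit-demand* if it takes their maximum. It is *matroid-rank* if it takes the largest sum over subsets of the bundle that are independent in a given matroid. An *XOS* valuation is a maximum of additive ones. Matroid-rank valuations are both gross substitutes and XOS.

A prior has *independent items* if there are independent random variables $a_1,\dots,a_n$ such that each $v(S)$ is determined by $(a_i)_{i\in S}$.

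As in [RZ21], a mechanism for a unit-demand buyer allocates at most one item. This loses nothing. Replacing each bundle by the reporting type's favorite item in it preserves that type's utility and makes no misreport more attractive.

## 3 A fair-coin protocol for an additive buyer

**Theorem 3.1.** *Every IC and IR mechanism for additive valuations bounded by $U$ has an IC auction protocol that gives each type the same item probabilities and expected payment. Its expected communication is at most $2n+4$.*

*Proof.* Represent a line by the vector $x\in[0,1]^{n+1}$ that lists its item probabilities and then $p/U$. The utility $\phi_v(x)$ of type $v$ is linear in $x$.

**Digits.** Let $Q=\{0,1\}^{n+1}$, and call its elements *digits*. Each digit is itself a line, namely a bundle with payment $0$ or $U$. By writing the coordinates in binary (with $1=0.11\ldots$), fix for each menu line $x$ an expansion

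$$x=\sum_{r\ge1}2^{-r}q_r(x),\qquad q_r(x)\in Q. \tag{1}$$

**The protocol.** In round $r=1,2,\dots$:

1. The Buyer names a digit $q_r$ such that $q_1,\dots,q_r$ begins the expansion of some menu line.
2. Chance tosses a fair coin. On heads, the line $q_r$ is carried out and the protocol ends.

A legal digit always exists. The suggested strategy for type $v$ is to name the digits of his own line $x_v$.

**Payment and allocation.** The Buyer only moves when all earlier tosses were tails. A strategy is therefore just a legal sequence $q_1,q_2,\dots$. The protocol ends in round $r$ with probability $2^{-r}$, so it is finite, and the strategy yields the line

$$y=\sum_{r\ge1}2^{-r}q_r .$$

By (1), the suggested strategy yields $x_v$. Likewise, the digits of the null line yield the null line, so the protocol is IR.

**IC.** Consider any legal sequence, yielding $y$. For each $r$, its first $r$ digits agree with those of some menu line $x$, and $\phi_v(x)\le\phi_v(x_v)$. Hence

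$$\phi_v(y)\le\phi_v(x_v)+2^{1-r}\max_{q\in Q}|\phi_v(q)|.$$

Letting $r\to\infty$ shows that the suggested strategy is optimal.

**Communication complexity.** A round costs at most $\lceil\log_2|Q|\rceil+1=n+2$ bits, and the expected number of rounds is two. ∎

## 4 The same protocol for general valuations

Only the digits change.

**Theorem 4.1.** *Consider an IC and IR mechanism for arbitrary valuations bounded by $U$ that allocates only $B$ bundles, counting the empty one. It has an IC auction protocol that gives each type the same lottery over bundles and the same expected payment. Its expected communication is at most $5B+2$.*

We may take $B=n+1$ for unit-demand valuations and $B=2^n$ in general.

*Proof.* Represent a line by its probability vector $z$ on the $B$ bundles, followed by $p/U$. Utilities are again linear. Call a probability vector *coarse* if its entries are multiples of $1/B$. Let $Q$ consist of the coarse vectors followed by a payment bit, so that $|Q|=2\binom{2B-1}{B}\le2^{2B}$.

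Every probability vector $z$ is the midpoint of a coarse vector and another probability vector. To see this, round the entries of $2z$ down to multiples of $1/B$. This loses less than $1$ of the total mass $2$. Remove further units of $1/B$ until the mass is exactly $1$. The result is a coarse vector $c\le2z$, and $z'=2z-c$ is a probability vector.

Repeating this step on $z'$ gives $z=\sum_{r\ge1}2^{-r}c_r$ with every $c_r$ coarse. Together with the binary expansion of $p/U$, this is an expansion of the form (1).

Now run the protocol of Section 3. Its analysis used only (1), the finiteness of $Q$ and the linearity of utilities. Carrying out the last digit takes one draw by Chance among $B$ bundles. The expected communication is thus at most $2(2B+1)+\lceil\log_2B\rceil\le5B+2$. ∎

This completes the proof of the main theorem.

## 5 Communication lower bound for unit-demand and general valuations

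From now on valuations are non-negative. For a protocol $\mathcal P$ and any valuation $w$, let $u_{\mathcal P}(w)$ be the supremum of the utility of $w$ over all strategies.

Call $\mathcal P$ *$\gamma$-IC* if it is finite and IR and the suggested strategy of each type $v$ earns at least $u_{\mathcal P}(v)-\gamma$. Its *ex ante communication* is the expected depth when a type drawn from the prior plays as suggested. This is at most its expected communication.

We use Hoeffding's inequality [Hoe63]: the average of $N$ independent variables in $[0,M]$ exceeds its mean by $\varepsilon$ or more with probability at most $e^{-2\varepsilon^2N/M^2}$. The same bound holds for falling below the mean.

### 5.1 A set system

**Lemma 5.1.** *For fixed $\delta\in(0,1)$ and large $m$, there are $2^{\Omega(m)}$ subsets of $[m]$ with a common size $d=\Theta(m)$ and pairwise intersections of size at most $\delta d$.*

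*Proof.* Let $s=\lceil2/\delta\rceil$, and fix $d=\lfloor m/s\rfloor$ disjoint blocks of size $s$. Form a set by picking a uniform element from each block. Two independent such sets share more than $\delta d$ elements with probability at most $e^{-\delta^2d/2}$. Draw $\lfloor e^{\delta^2d/4}\rfloor$ sets and take a union bound over pairs. ∎

### 5.2 Short protocols cannot exploit a random prior

**Lemma 5.2.** *Let $H\ge1$ be an integer and $\eta\in(0,1)$. The IR protocols of depth at most $H$ fall into at most $(2^n+9H/\eta)^{2^{H+1}}$ classes with the following property. If $\mathcal P,\mathcal P'$ are in the same class, then $|u_{\mathcal P}(w)-u_{\mathcal P'}(w)|\le\eta$ for every $w$ with values in $[0,2]$.*

*Proof.* Let $u_z(w)$ be the optimal utility starting from node $z$, and put $g_z(w)=u_z(w)-u_z(0)$. At the root $u_z(0)=0$ by IR, so there $g_z=u_{\mathcal P}$. Order the children $z0,z1$ of each Buyer's node so that $t_z=u_{z0}(0)-u_{z1}(0)\ge0$. Then

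$$g_z(w)=\begin{cases}
w(S)&\text{at a leaf with bundle }S,\\
\alpha_z\,g_{z0}(w)+(1-\alpha_z)\,g_{z1}(w)&\text{at a Chance node with probability }\alpha_z,\\
\max\{g_{z0}(w),\,g_{z1}(w)-t_z\}&\text{at a Buyer's node.}
\end{cases}$$

By induction $0\le g_z\le2$. So we may replace $t_z$ by $\min\{t_z,2\}$ without changing any $g_z$.

Round each $\alpha_z$ and $t_z$ down to a multiple of $\eta/(2H)$, and classify protocols by the resulting labeled tree. Within a class, each level adds at most $\eta/H$ to the difference between the functions $g_z$.

There are fewer than $2^{H+1}$ positions in the tree. Each is absent, a leaf, a Chance node or a Buyer's node, which gives at most $1+2^n+(2H/\eta+1)+(4H/\eta+1)\le 2^n+9H/\eta$ labels. ∎

To pass from utilities to payments, let $u$ be the optimal utility function of a menu or protocol, and define

$$\Delta_\varepsilon u(v)=u((1+\varepsilon)v)-(1+\varepsilon)u(v).$$

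An option with value $a$ to $v$ and payment $p$ satisfies $((1+\varepsilon)a-p)-(1+\varepsilon)(a-p)=\varepsilon p$. So if an optimal option for $v$ costs $p$, and an optimal option for $(1+\varepsilon)v$ costs $p^+$, then

$$\varepsilon p\le\Delta_\varepsilon u(v)\le\varepsilon p^+. \tag{2}$$

Write $\|v\|=\max_Sv(S)$.

**Lemma 5.3.** *Fix $\varepsilon\in(0,1)$, let $N\ge n^4$ be sufficiently large, and put $H=\lfloor\frac14\log_2N\rfloor$. Let $\mathcal D_1,\dots,\mathcal D_N$ be finitely supported priors with values in $[0,1]$. Suppose each has optimal revenue at most $\rho$ and has $\mathbb E\|v\|\ge W$. Then there are $v_i\in\operatorname{supp}\mathcal D_i$ such that:*

1. *the average of $\|v_i\|$ is at least $W-\varepsilon$;*
2. *on the uniform prior over $v_1,\dots,v_N$, every $\varepsilon^2$-IC protocol with ex ante communication at most $\varepsilon^2H$ has revenue at most $\rho+9\varepsilon$.*

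*Proof.* **Choosing the types.** Lemma 5.2 with $\eta=\varepsilon^2$ gives $e^{O(\sqrt N)}$ classes. Pick a representative $\mathcal R$ of each. Let $\pi_{\mathcal R}(v)\in[0,2]$ be the expected payment of a fixed optimal strategy for $(1+\varepsilon)v$ in $\mathcal R$.

Giving $v$ the lottery of this strategy at price $\pi_{\mathcal R}(v)/(1+\varepsilon)$ is an IC and IR mechanism, and its revenue is at most $\min\{\rho,1\}$. Hence $\mathbb E_{\mathcal D_i}\pi_{\mathcal R}\le\rho+\varepsilon$.

Draw $v_i\sim\mathcal D_i$ independently. We require item 1 and, for every representative,

$$\frac1N\sum_i\pi_{\mathcal R}(v_i)\le\rho+2\varepsilon. \tag{3}$$

Each requirement fails with probability at most $e^{-\varepsilon^2N/2}$, so some draw meets them all.

**Truncating.** Let $\mathcal P$ be a protocol as in item 2. Let $\mu_z$ be the infimum, over strategies, of the expected payment starting from node $z$. We may prune nodes with $\mu_z=\infty$, since strategies with finite expected payment reach them with probability zero.

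Replace each internal node $z$ at depth $H$ by a leaf with the empty bundle and payment $\mu_z$. The resulting protocol $\mathcal T$ is IR. Also $u_{\mathcal T}\le u_{\mathcal P}$, because a strategy in $\mathcal T$ can be continued in $\mathcal P$ at a cost arbitrarily close to $\mu_z$. Let $\mathcal R$ represent the class of $\mathcal T$.

**Comparing payments.** Suppose the suggested strategy of $v=v_i$ in $\mathcal P$ has expected value $a$ and expected payment $p$, and passes depth $H$ with probability $\lambda$. In $\mathcal T$ it has value at least $a-\lambda$ and payment at most $p$. Thus

$$u_{\mathcal T}((1+\varepsilon)v)\ge(1+\varepsilon)(a-\lambda)-p,\qquad u_{\mathcal T}(v)\le u_{\mathcal P}(v)\le a-p+\varepsilon^2 .$$

Combining these with Lemma 5.2 and (2),

$$\varepsilon p-2\lambda-2\varepsilon^2\le\Delta_\varepsilon u_{\mathcal T}(v)\le\Delta_\varepsilon u_{\mathcal R}(v)+3\varepsilon^2\le\varepsilon\pi_{\mathcal R}(v)+3\varepsilon^2 .$$

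So $p\le\pi_{\mathcal R}(v)+5\varepsilon+2\lambda/\varepsilon$. By Markov's inequality, the average of $\lambda$ over $i$ is at most $\varepsilon^2$. Averaging and applying (3) gives item 2. ∎

### 5.3 The main lower bound

A class of valuations *$\delta$-shatters* bundles $A_1,\dots,A_m$ if for each $X\subseteq[m]$ it contains a valuation $f_X$, with values in $[0,1]$, such that

$$f_X(A_k)=1\quad(k\in X),\qquad f_X(A_k)\le\delta\quad(k\notin X).$$

Given such bundles, take $X_1,\dots,X_N\subseteq[m]$ from Lemma 5.1, with $N=2^{\Omega(m)}$. Put $f_i=f_{X_i}$, and let $L_i$ be the lottery that gives $A_k$ for a uniform $k\in X_i$. The expected values satisfy

$$f_i(L_i)=1,\qquad f_i(L_j)\le2\delta\quad(j\ne i). \tag{4}$$

**Theorem 5.4.** *For every $\tau>0$ there are $\delta,\gamma>0$ such that the following holds for large $n$. Suppose a class closed under positive scaling $\delta$-shatters $m\ge n$ bundles. Then, for some prior on this class with values in $[0,1]$, every $\gamma$-IC protocol earning a $\tau$ fraction of the optimal revenue has ex ante communication $\Omega(m)$.*

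*Proof.* **Construction.** Fix an integer $\ell>1+11/\tau$. Put $Z=\sum_{j=1}^\ell2^j$, $\delta=2^{-\ell}$, $\varepsilon=1/Z$ and $\gamma=\varepsilon^2$. Let $\mathcal D_i$ give probability $2^j/Z$ to the type $2^{-j}f_i$, for $j=1,\dots,\ell$. Then $\mathbb E\|v\|=\ell/Z$.

**Short protocols.** Take any IC and IR mechanism for $\mathcal D_i$, with optimal utility function $u$. By (2), type $v$ pays at most $\Delta_1u(v)=u(2v)-2u(v)$. The revenue is therefore at most

$$\frac1Z\sum_{j=1}^\ell\Big(2^ju(2^{1-j}f_i)-2^{j+1}u(2^{-j}f_i)\Big)\le\frac{2u(f_i)}Z\le\frac2Z .$$

Lemma 5.3 now gives types $v_i=c_if_i$ whose scales $c_i$ average at least $(\ell-1)/Z$. On their uniform prior, $\gamma$-IC protocols with ex ante communication at most $\varepsilon^2H=\Omega(m)$ earn at most $11/Z$.

**The optimal revenue.** Offer each $L_i$ at price $c_i$. By (4), type $v_i$ gets utility $0$ from his own line, and at most $2\delta c_i-2^{-\ell}\le0$ from any other. So the optimal revenue is at least $(\ell-1)/Z$. Finally, $11/(\ell-1)<\tau$. ∎

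**Corollary 5.5.** *The conclusion of Theorem 5.4 holds with $\Omega(n)$ for unit-demand valuations, and with $\Omega(2^n)$ for general, possibly non-monotone, valuations.*

*Proof.* The first class $0$-shatters the singletons. The second $0$-shatters all nonempty bundles. ∎

**Remark 5.6** (tightness). Corollary 5.5 matches both cases of Theorem 4.1. To match Theorem 3.1, price each item at $1/2$ and draw an additive type uniformly from $\{0,1\}^n$. In any protocol with this allocation the leaf determines the type. The leaf thus has entropy at least $n$, so its expected depth is at least $n$.

## 6 Communication lower bound for gross-substitutes valuations

We use the standard rank axioms. A set function $r$ is the rank function of a matroid if $r(\emptyset)=0$, adding an element raises $r$ by $0$ or $1$, and $r(S)+r(T)\ge r(S\cup T)+r(S\cap T)$.

**Lemma 6.1.** *For fixed $\delta\in(0,1)$ and large $n$, matroid-rank valuations $\delta$-shatter $2^{\Omega(n)}$ bundles.*

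*Proof.* **Construction.** Lemma 5.1 gives $m=2^{\Omega(n)}$ bundles $A_k$ of size $d=\Theta(n)$, with pairwise intersections at most $\delta^2d/20$. Put $b=\lfloor\delta d\rfloor\ge\delta d/2$ and $t=\lceil4/\delta\rceil\le5/\delta$. Then $tb/2\ge d$, and the intersections are at most $b/(2t)$. Writing $A_J=\bigcup_{k\in J}A_k$, we get

$$|A_J|\ge d|J|-\binom{|J|}2\frac b{2t}\ge d|J|-\frac{b(|J|-1)}2\qquad(1\le|J|\le2t). \tag{5}$$

Given $X\subseteq[m]$, define

$$h(S,J)=|S\cup A_J|-(d-b)|J|,\qquad r(S)=\min\Big\{d,\ \min_{J\subseteq[m]\setminus X,\ |J|\le2t}h(S,J)\Big\}.$$

By (5), $h(S,J)\ge b|J|/2$ for all these $J$. Hence $r(\emptyset)=0$, and whenever $r(S)<d$, every minimizer has $|J|<t$.

**Rank axioms.** Adding an element to $S$ raises each $h(S,J)$, and hence $r$, by $0$ or $1$. If $r(S)=d$ or $r(T)=d$, the submodular inequality follows from monotonicity and $r\le d$.

Otherwise take minimizers $J$ for $S$ and $K$ for $T$, so that $|J\cup K|<2t$. The sets $S\cup A_J$ and $T\cup A_K$ have union $S\cup T\cup A_{J\cup K}$, and their intersection contains $(S\cap T)\cup A_{J\cap K}$. Therefore

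$$r(S)+r(T)\ge h(S\cup T,J\cup K)+h(S\cap T,J\cap K)\ge r(S\cup T)+r(S\cap T).$$

**Shattering.** If $k\notin X$, then $r(A_k)\le h(A_k,\{k\})=b\le\delta d$. If $k\in X$, then for each $J\subseteq[m]\setminus X$ with $|J|<t$, applying (5) to $J\cup\{k\}$ gives $h(A_k,J)\ge d+b|J|/2$. So $r(A_k)=d$. Take $f_X=r/d$. ∎

Combining the lemma with Theorem 5.4 gives the following.

**Theorem 6.2.** *For every $\tau>0$ there is $\gamma>0$ such that, for large $n$ and some prior on matroid-rank valuations with values in $[0,1]$, every $\gamma$-IC protocol earning a $\tau$ fraction of the optimal revenue has ex ante communication $2^{\Omega(n)}$. In particular, this holds for gross substitutes and for XOS valuations.*

## 7 Communication lower bound for XOS valuations over independent items

**Theorem 7.1.** *For every $\tau>0$ there is $\gamma>0$ such that, for large $n$ and some XOS prior with independent items and values in $[0,1]$, every $\gamma$-IC protocol earning a $\frac45+\tau$ fraction of the optimal revenue has ex ante communication $2^{\Omega(n)}$.*

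*Proof.* **Construction.** Let $\delta,\varepsilon\in(0,\frac12)$ be small constants, and put $\gamma=\varepsilon^2$. Lemma 6.1 on the first $n-1$ items gives $N=2^{2^{\Omega(n)}}$ XOS valuations $f_i$ and lotteries $L_i$ satisfying (4). Extend each $f_i$ to ignore item $n$, and let $F=\max_jf_j$. For $c\in\{1,2\}$ define the XOS valuation

$$v_{i,c}(S)=\tfrac13\max\{F(S),\ f_i(S)+c\cdot\mathbf 1[n\in S]\}.$$

It equals $F(S)/3$ if $n\notin S$, and $(f_i(S)+c)/3$ if $n\in S$. Any prior on these types therefore has independent items: take $a_n=(i,c)$ and the other $a_j$ constant. Let $\mathcal D_i$ be uniform on $\{v_{i,1},v_{i,2}\}$, so that $\mathbb E\|v\|=5/6$.

**Short protocols.** Suppose an IC and IR mechanism for $\mathcal D_i$ gives item $n$ to $v_{i,1}$ with probability $x$. That type pays at most $(1+x)/3$. Type $v_{i,2}$ can earn at least $x/3$ by imitating him, so he pays at most $1-x/3$. The revenue is thus at most $2/3$.

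Lemma 5.3 gives types $v_{i,c_i}$ for which $(1+c_i)/3$ averages at least $5/6-\varepsilon$. On their uniform prior, $\gamma$-IC protocols with ex ante communication at most $\varepsilon^2H=2^{\Omega(n)}$ earn at most $2/3+9\varepsilon$.

**The optimal revenue.** Offer $L_i$ together with item $n$ at price $(1-2\delta)(1+c_i)/3$. Type $v_{i,c_i}$ gets utility $2\delta(1+c_i)/3$ from his own line. By (4), he gets at most $(c_i-2+6\delta)/3$ from any other offer, which is no larger for either value of $c_i$. So the optimal revenue is at least $(1-2\delta)(5/6-\varepsilon)$. For small enough $\delta$ and $\varepsilon$,

$$\frac{2/3+9\varepsilon}{(1-2\delta)(5/6-\varepsilon)}<\frac45+\tau,$$

which proves the theorem. ∎
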